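\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}

\title{Removing the Cutoff of the Interacting Supermembrane with Central Charges at Large Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The toroidal 11D supermembrane with nonzero central charge is considered on $M_4\times T^7$, for arbitrary flat metric and windings. Regularized versions of its hamiltonian are known to have discrete spectrum at fixed cutoff $K$, but the limit $K\to\infty$ has been controlled only after dropping the interactions. We control it with all bosonic and Yukawa interactions present, when the radius $R$ of the wrapped torus grows with the cutoff. If $K^6/R^3\to\lambda<\infty$, the gauge fixed hamiltonian converges in the norm resolvent sense to the Fock hamiltonian plus $\kappa\lambda$, where $\kappa>0$ is explicit. The mass gap and the number of states below a given energy are then uniform in the cutoff. The semiclassical spectrum is recovered without shift precisely when $\lambda=0$. The limit at fixed radius is not obtained.
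\end{abstract}

\section{Introduction}

A quantum theory of the 11D supermembrane requires a regularization and a way of removing it. Much is known about the first step. On Minkowski space the $SU(N)$ model \cite{dwhn} has continuous spectrum \cite{dwln}, and it was argued in \cite{dwpp} that winding does not eliminate the string-like spikes responsible for it. For membranes with nontrivial central charge, regularized hamiltonians with compact resolvent were found in \cite{bgr1,bgr3}. Garc\'\i a del Moral, Pe\~na and Restuccia \cite{gpr} formulated this sector on $M_4\times T^7$, argued that its regularized spectrum is discrete, and expected the property to survive in the exact theory.

Much less is known about the second step. The proofs of discreteness bound the potential below by a harmonic oscillator, with a constant obtained by compactness at fixed cutoff. A cutoff independent bound was stated in \cite{bgr2}, but we will see that it cannot hold. Convergence of eigenvalues is known for the quadratic part of the hamiltonian \cite{bgr2}. The strongest result we know of, due to Garc\'\i a del Moral, Le\'on and Restuccia \cite{glr}, gives convergence of the whole spectrum of the quadratic supersymmetric $SU(N)$ hamiltonian and leaves the interacting one open. In perturbation theory, the two-loop energy of the wrapped membrane was computed in \cite{tw}.

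Our purpose is to prove convergence of the spectrum of the interacting hamiltonian. We take the gauge fixed hamiltonian of \cite{gpr}, with its fermionic term, on a base of genus one, and use the top-down regularization of \cite{bgr3}. The radius tends to infinity together with the cutoff. The harmonic approximation \cite{simon2} does not apply as it stands, because the number of variables diverges (see \cite{sj} for this problem with other potentials). Moreover, the potential develops valleys along which the fermionic energy is large and negative. Two estimates overcome this. One is a quadratic bound, independent of the cutoff, valid below the energy at which spikes appear. The other shows that the spikes are confined by quantum effects, with a strength that grows with the cutoff.

Section 2 defines the model and states the theorem. Section 3 treats the classical potential, and section 4 the discreteness of the spectrum at any radius. In section 5 we obtain a bound uniform in the cutoff, and in section 6 we take the limit. Section 7 contains the physical consequences and section 8 the conclusions.

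\section{D=11 Supermembrane with central charges on a $M_4\times T^7$ target manifold}

We set the tension and $\hbar$ equal to one and take a base $\Sigma$ of genus one and unit area. The light cone hamiltonian is \cite{dwhn}
\begin{equation}
H=\int_\Sigma\Big(\frac12P_IP_I+\frac14\{X^I,X^J\}^2-\frac i2\,\theta\gamma^I\{X^I,\theta\}\Big),\qquad I,J=1,\dots,9,
\end{equation}
with real symmetric $16\times16$ matrices $\gamma^I$. Seven of the $X^I$ take values in an arbitrary flat torus. The central charge condition requires that the matrix $\int dX^I\wedge dX^J$ does not vanish, that is, that the periods of $dX$ span a plane. We choose it as the $12$ plane and denote by $R^2$ the area of the period parallelogram. We may then write
\[
\Sigma=\mathbb R^2/\Gamma,\qquad \{u,u'\}=\partial_1u\,\partial_2u'-\partial_2u\,\partial_1u',\qquad \widehat X=R(\sigma^1,\sigma^2,0,\dots,0),
\]
where $\widehat X$ is the harmonic part of $X$ and $\Gamma$ is a lattice of unit covolume. The shape $\Gamma$ is kept fixed. Indices $r,m$ run over $1,2$ and $3,\dots,9$ respectively.

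As in section 5 of \cite{gpr}, the fields are taken modulo constants and the gauge fixing term $\frac12\int\{\widehat X^I,X^I-\widehat X^I\}^2$ is added to $H$. We call the result $\widehat H$. Ghosts are not included. Put
\[
X=\widehat X+R^{-1/2}\phi,\qquad g=R^{-3/2},\qquad x=g\phi,\qquad D_r=\{\sigma^r,\cdot\},\qquad D_m=0,
\]
\[
\mathcal D_I=D_I+\{x^I,\cdot\},\qquad F^{IJ}=D_I\phi^J-D_J\phi^I+g\{\phi^I,\phi^J\}.
\]

Let $\Lambda$ be the set of $k$ with $0<|k|\le K$ for which $e^{ik\cdot\sigma}$ is $\Gamma$-periodic. Let $\mathcal M$ be the space of real functions with frequencies in $\Lambda$, $\Pi$ the projector onto it, and $Y_A$ a real orthonormal basis of $\mathcal M$ made of eigenfunctions of $\omega=\sqrt{-\Delta}$. The regularization restricts $\phi^I$ and $\theta$ to $\mathcal M$ and evaluates all integrals exactly. The components satisfy $p^I_A=-i\partial/\partial\phi^I_A$ and $[\theta_{aA},\theta_{bB}]_+=\delta_{ab}\delta_{AB}$. We obtain
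\begin{equation}\label{HK}
\widehat H=\tfrac12R^4+R(E_K+H_K),\qquad H_K=\tfrac12p^2+V+\tfrac12\theta\cdot\mathcal T\theta-E_K,
\end{equation}
\[
V=\tfrac14\sum_{I,J}\|F^{IJ}\|_2^2+\tfrac12\|D_r\phi^r\|_2^2,\qquad \mathcal T=-i\gamma^I\Pi\mathcal D_I\Pi,\qquad E_K=\tfrac12\sum_{k\in\Lambda}|k|.
\]
Here $\|\cdot\|_p$ is the norm of $L^p(\Sigma)$. We will see that $H_K\ge -E_K$ on $C_c^\infty$, and we take its Friedrichs extension.

At $g=0$ we have $V=\frac12\|\nabla\phi\|_2^2$. For each $k$ there are then nine bosonic and eight fermionic oscillators of frequency $|k|$, and $E_K$ is their zero point energy. Let $\mathcal F$ be the Fock space of these oscillators for \emph{all} $k\ne0$, with vacuum $\Omega$ and normal ordered hamiltonian $H_0$. The operator $H_0$ has compact resolvent, with eigenvalues $0=\varepsilon_1<\varepsilon_2\le\dots$. The regularized Hilbert space is the subspace $\mathcal F_K$ with no quanta of momentum $|k|>K$. On it $H_K=H_0+W_3+W_4$, where $W_3=W_B+W_Y$ and
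\[
W_B=g\int D_I\phi^J\{\phi^I,\phi^J\},\qquad W_Y=\tfrac12\theta\cdot\mathcal T_1\theta,\qquad W_4=\frac{g^2}4\sum_{I,J}\|\{\phi^I,\phi^J\}\|_2^2,
\]
with $\mathcal T_1=-i\gamma^I\Pi\{x^I,\cdot\}\Pi$. Resolvents of $H_K$ are extended by zero on $\mathcal F_K^\perp$.

\medskip\noindent\textbf{Theorem.} \emph{There is $K_0$, depending only on $\Gamma$, such that $H_K$ has compact resolvent for all $K\ge K_0$ and all $R>0$. If $K\to\infty$ and $K^6/R^3\to\lambda\in[0,\infty)$, then for every sufficiently negative $z$}
\begin{equation}\label{main}
\big\|(H_K-z)^{-1}-(H_0+\kappa\lambda-z)^{-1}\big\|\to0 .
\end{equation}
\emph{The constant $\kappa$, given in (\ref{kappa}), is positive and independent of $\Gamma$. In particular, for every $j$ the $j$-th eigenvalue of $H_K$, counted with multiplicity, converges to $\varepsilon_j+\kappa\lambda$.}

\medskip
Below, $K\ge K_0$, and $c,C$ denote positive constants depending only on $\Gamma$ unless otherwise stated. We write $k\times q=k_1q_2-k_2q_1$.

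\section{Bounds on the bosonic potential}

Let $\xi^r=\sigma^r+x^r$, $\mathcal J=\{\xi^1,\xi^2\}$ and $f^{IJ}=gF^{IJ}$, so that $f^{12}=\mathcal J-1$ and $f^{rm}=\{\xi^r,x^m\}$. The rescaled potential
\[
v(x)=g^2V=\int w,\qquad w=\tfrac14\sum_{I,J}(f^{IJ})^2+\tfrac12(D_rx^r)^2,
\]
does not depend on $g$.

The best constant in a global bound $v\ge M_K\|\nabla x\|_2^2$ tends to zero as $K\to\infty$. To see this, take smooth fields with $\xi^1,\xi^2$ constant on a disc and $x^9=tu$, where $u\neq0$ is supported in that disc. Then $v$ is independent of $t$, and these fields can be approximated in $C^1$ by regularized ones. They are the spikes of \cite{dwpp}. On a square torus one can choose each $x^r$ to depend on $\sigma^r$ only. This satisfies the gauge conditions of \cite{bgr2}, and so contradicts Theorem 1 of that reference.

The following two properties do hold uniformly in $K$:

\medskip
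i) There is $c_0>0$ such that $K^2v\le c_0$ implies
\begin{equation}\label{i}
\|\nabla x\|_2^2\le Cv,\qquad \|\nabla x\|_\infty^2\le CK^2v .
\end{equation}

ii) For every $x\in\mathcal M^9$,
\begin{equation}\label{ii}
\|\nabla x\|_1\le C\big(1+Kv\|\nabla x\|_2\big).
\end{equation}

Property i) is a quantitative periodic version of J\"orgens' theorem on the Monge--Amp\`ere equation \cite{jorgens}. We prove both directly.

A function $u$ with frequencies at most $4K$ satisfies $\|u\|_\infty\le CK^2\|u\|_1$, $\|u\|_\infty\le CK\|u\|_2$ and $\|\nabla u\|_2\le CK\|u\|_2$. Since $w$ is a sum of squares,
\begin{equation}\label{bern}
\|w\|_\infty\le CK^2v,\qquad\|\nabla w\|_1\le CKv .
\end{equation}
With $\partial=\frac12(\partial_1-i\partial_2)$, write $\partial(\xi^1+i\xi^2)=\alpha+i\tau$ and $\bar\partial(\xi^1+i\xi^2)=\beta$. Then $2\tau=-D_rx^r$ and
\[
\alpha^2=\rho+|\beta|^2,\qquad\rho:=\mathcal J-\tau^2,\qquad\int\alpha=\int\mathcal J=1 .
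\]
At points where $w\le1/32$ we have $|\mathcal J-1|\le1/4$ and $\tau^2\le1/64$, so $1/2\le\rho\le5/4$. Using the identity $\mathcal J\,dx^m=f^{1m}d\xi^2-f^{2m}d\xi^1$, we find at these points
\begin{equation}\label{good}
\alpha^2\ge\tfrac12,\qquad|\nabla x^r|\le C|\alpha|,\qquad|\nabla x^m|\le C\sqrt w\,|\alpha| .
\end{equation}

For i), choose $c_0$ so that (\ref{bern}) gives $w\le1/32$ everywhere. Then $\alpha$ has no zero, and it is positive because its mean is one. Hence
\[
\int\frac{|\beta|^2}{\alpha+\sqrt\rho}=\int(1-\sqrt\rho)=\frac12\int\tau^2+\frac12\int(1-\sqrt\rho)^2\le Cv .
\]
It follows that $\|\beta\|_2^2\le C(1+\|\beta\|_\infty)v$, and so $\|\beta\|_\infty^2\le Cc_0(1+\|\beta\|_\infty)$. Thus $\beta$ and $\alpha$ are bounded, and $\|\beta\|_2^2\le Cv$. By Parseval, $\sum_r\|\nabla x^r\|_2^2=4\|\beta\|_2^2$. The components $x^m$ are bounded by (\ref{good}). This proves the first inequality in (\ref{i}), and the second follows from it.

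For ii), by (\ref{i}) we may assume $K^2v>c_0$, so that $\sqrt v\le CKv$. The set $\{w>1/64\}$ has area at most $64v$, and contributes at most $8\sqrt v\|\nabla x\|_2$ to $\|\nabla x\|_1$. For the rest, let $\eta\geq 0$ be a smooth function equal to $1$ on $[0,1/64]$ and to $0$ on $[1/32,\infty)$, with $\eta\le1$. By (\ref{good}), $s=\eta(w)\operatorname{sign}\alpha$ is Lipschitz, and $\|\nabla s\|_1\le CKv$ by (\ref{bern}). Let $\bar s$ be its mean. The Sobolev inequality $\|s-\bar s\|_2\le C\|\nabla s\|_1$ gives
\[
\int\eta(w)|\alpha|=\bar s+\int(s-\bar s)(\alpha-1)\le1+CKv\|\nabla x\|_2 .
\]
Together with (\ref{good}), this proves (\ref{ii}).

It is essential that the brackets in $V$ are not projected back onto $\mathcal M$. Indeed, for $x^r=\partial_ru$ and $x^m=0$, the only nonzero term in $w$ comes from $f^{12}=\Delta u+\det\nabla^2u$. Let $u\in\mathcal M$ maximize the nonzero cubic form $\int u\det\nabla^2u$ on $\|\nabla u\|_2=1$, with maximum $\nu>0$. Then $\Pi\det\nabla^2u=-\nu\Delta u$, so $\Pi f^{12}$ vanishes at $u/\nu$. The projected potential therefore has a second zero, and the argument of \cite{gpr} does not apply to every choice of truncated structure constants.

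\section{Discreteness of the spectrum}

In terms of Fourier coefficients, define $|x|_*^2=\sum_{I,q}|q|^3|\hat x^I_q|^2$. Then $\|\nabla x\|_2\le C|x|_*$, and $\|\nabla x\|_\infty\le CK^{1/2}|x|_*$ because $\sum_{q\in\Lambda}|q|^{-1}\le CK$. We prove two operator inequalities, valid for all $g>0$:
\begin{align}
&\text{i)}\quad H_K\ge\tfrac12p^2+g^{-2}v-CK^3(1+\|\nabla x\|_1),\label{A}\\
&\text{ii)}\quad H_K+E_K\ge cK^{3/2}|x|_*-CK^{3/2}-Cg^2K^7 .\label{B}
\end{align}

If $A$ is hermitian and antisymmetric, its canonical form shows that $\|\frac12\theta\cdot A\theta\|=\frac14\tr|A|$. For any function $u$, the trace norm of $\Pi u\Pi$ is at most $\tr(\Pi|u|\Pi)=|\Lambda|\,\|u\|_1$, and $|\Lambda|\le CK^2$. Hence $\tr|\mathcal T|\le CK^3(1+\|\nabla x\|_1)$, which gives i).

For ii) we combine the supercharges of \cite{dwhn} with Simon's zero point energy argument \cite{simon1}. Given a real symmetric operator $S$ on $\mathcal M$, put
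\[
Q_a=\sum_A\Big((Sp^I)_A\gamma^I+\tfrac12F^{IJ}_A\gamma^{IJ}\Big)_{ab}\theta_{bA},\qquad F^{IJ}_A=\int Y_AF^{IJ}.
\]
These operators do not close a supersymmetry algebra. Nevertheless,
\begin{equation}\label{Q}
\frac1{16}\sum_aQ_a^2=\tfrac12|Sp|^2+\tfrac14\sum_{I,J}\|\Pi F^{IJ}\|_2^2+\tfrac14\theta\cdot(S\mathcal T+\mathcal TS)\theta .
\end{equation}
The anticommutators of the $\theta$'s give the first two terms, by orthogonality of the gamma matrices. Their commutators multiply $[Sp,F]$. They give the last term, since $\frac12\gamma^{JL}\delta F^{JL}=\gamma^{JI}\mathcal D_J\delta\phi^I$ and $\sum_I\gamma^I\gamma^{JI}=-8\gamma^J$. The Jacobi identity is not used. For $0\le S\le1$, subtracting (\ref{Q}) from (\ref{HK}) yields
\begin{equation}\label{S}
H_K+E_K\ge\tfrac12\,p^J\!\cdot(1-S)p^J+\tfrac14\sum_{I,J}\|L(x^I)\phi^J\|_2^2-4\|\mathcal T\|\tr(1-S),
\end{equation}
where $L(u)=(1-\Pi)\{u,\cdot\}$ acts on $\mathcal M$ and the trace is over $\mathcal M$. The choice $S=1$ shows that $H_K+E_K\ge0$.

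The Hilbert--Schmidt norm of $L(u)$ satisfies
\begin{equation}\label{HS}
cK^3|u|_*^2\le\|L(u)\|_\HS^2=\sum_{q\in\Lambda}|\hat u_q|^2\sum_{k\in\Lambda,\ |k+q|>K}(k\times q)^2\le CK^3|u|_*^2 .
\end{equation}
For the upper bound, $k$ lies in an annulus containing at most $CK|q|$ lattice points. For the lower bound, let $\hat q=q/|q|$. The rectangle $K/4\le k\times\hat q\le K/2$, $|k\cdot\hat q|\le K/2$ contains at least $cK^2$ points of $\Lambda$ if $K_0$ is large. A progression $k+\mathbb Zq$ has at most $2K/|q|$ points in it, so at least $cK|q|$ progressions meet it. The last point in $\Lambda$ of each of them contributes at least $K^2|q|^2/16$.

Now fix $y\in\mathcal M^9$ with $|y|_*\ge M$, where $M$ is a large constant, and consider wave functions supported in $|x-y|_*\le1$. Choose $I$ with $|y^I|_*\ge|y|_*/3$, and any $J\ne I$. Put $L_0=L(y^I)$ and $B=L_0^TL_0$. On the support, $\|\mathcal T\|$ and $\|L_0\|$ are at most $t=CK^{3/2}|y|_*$. We take
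\[
S=1-\epsilon B/t^2,\qquad\epsilon=2^{-10}.
\]
In (\ref{S}) we keep the momentum $p^J$ and the pairs $(I,J)$, $(J,I)$. With $G=\sqrt\epsilon L_0/t$, and no summation,
\[
\tfrac12|Gp^J|^2+\tfrac12\|L(x^I)\phi^J\|_2^2\ge\tfrac12\tr\big(G^TL(x^I)\big)\ge\frac{\sqrt\epsilon}{4t}\tr B .
\]
The first inequality is the positivity of $\|(Gp^J-iL(x^I)\phi^J)\psi\|^2$. The second holds because, by (\ref{HS}), $\|L(x^I-y^I)\|_\HS\le\frac12\|L_0\|_\HS$ when $M$ is large. The negative term in (\ref{S}) has size at most $4\epsilon\tr B/t$. On such wave functions, therefore,
\[
H_K+E_K\ge\frac{\tr B}{256\,t}\ge cK^{3/2}|y|_* .
\]
For $|y|_*<M$ we use $H_K+E_K\ge0$. In both cases $H_K+E_K\ge cK^{3/2}|x|_*-CK^{3/2}$ on the ball $|x-y|_*\le1$.

To patch the balls, let $\chi(x)$ be a product of normalized bumps of width $cK^{-5/2}$ in the $9|\Lambda|$ coordinates $x^I_A$. It is supported in $|x|_*\le1$, with $\int\chi^2=1$ and $\int|\nabla\chi|^2\le CK^7$. With $\chi_y=\chi(\cdot-y)$, the IMS localization formula \cite{simon2} reads
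\[
H_K=\int\chi_yH_K\chi_y\,dy-\frac{g^2}2\int|\nabla\chi|^2 ,
\]
and (\ref{B}) follows.

A convex combination of (\ref{A}) and (\ref{B}), with a small weight on (\ref{A}), bounds $H_K$ below by a positive multiple of $p^2+|\phi|$ minus a constant. Hence $H_K$ has compact resolvent at every radius.

\section{A bound uniform in the cutoff}

From now on we assume $g^2K^6=K^6/R^3\le\lambda_*$, allow the constants to depend on $\lambda_*$, and take $K$ large. We split configuration space at $v_0=K^{-5/2}$.

\medskip
i) \emph{If $\psi$ is normalized and supported in $v\le2v_0$, then $\langle H_K\rangle\ge\frac12h-C$, where $h=\langle H_0\rangle$.}

\medskip
By (\ref{i}), $\|\nabla x\|_\infty\le\delta:=CK^{-1/4}$ on the support. Also $\langle\|\nabla\phi\|_2^2\rangle\le2h+18E_K\le C(h+K^3)$.

Let $b=\partial_\phi+\omega\phi$, so that $\frac12b^\dagger\cdot b$ is the bosonic part of $H_0$. For a real vector field $G$ on $\mathcal M^9$, integration by parts gives
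\[
\langle G\cdot\omega\phi-\tfrac12\operatorname{div}G\rangle=\operatorname{Re}\langle G\psi,b\psi\rangle .
\]
We choose $G^J=-\omega^{-1}\Pi\partial_aU^J_a$, where $U$ is a polynomial in $\nabla\phi(\sigma)$. Then $|G|\le\|U\|_2$, and we obtain
\begin{equation}\label{ibp}
\Big|\Big\langle\int\partial_a\phi^JU_a^J-\frac12N_{ab}\int\frac{\partial U_a^J}{\partial(\partial_b\phi^J)}\Big\rangle\Big|\le\big(2h\langle\|U\|_2^2\rangle\big)^{1/2},
\end{equation}
where $N_{ab}=\sum_{k\in\Lambda}k_ak_b/|k|=O(K^3)$.

Put $Z=g^2\langle\|\nabla\phi\|_4^4\rangle$. Taking $U=|\nabla\phi|^2\nabla\phi$, and using $g|\nabla\phi|\le\delta$, we get
\[
Z\le Cg^2K^3(h+K^3)+C\delta\sqrt{Zh},\qquad\text{hence}\qquad Z\le C(\delta^2h+1).
\]
The vertex $W_B$ corresponds to a quadratic $U$. The second integral in (\ref{ibp}) is then linear in $\nabla\phi$ and vanishes. Thus
\[
|\langle W_B\rangle|\le C\sqrt{Zh}\le C(\delta h+\sqrt h).
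\]

Next we normal order $W_Y$, at fixed $\phi$, in the fermionic oscillators $c_\nu$. The constant term vanishes, since $\mathcal T_1$ has no diagonal elements in momentum space. We have $\mathcal T_1^2\le C\delta^2\omega^2$, so $|\mathcal T_1|\le C\delta\omega$, and the terms $c^\dagger c$ contribute at most $C\delta h$. The pair terms are $\frac12\sum A_{\nu\nu'}c_\nu c_{\nu'}$ and its adjoint, where $A$ is a block of $\mathcal T_1$. The operator $\sum_\nu A_{\nu\nu'}c_\nu$ has norm $(\sum_\nu|A_{\nu\nu'}|^2)^{1/2}$. By Cauchy--Schwarz, the pair terms contribute at most
\[
\big(h\langle\|\mathcal T_1\omega^{-1/2}\|_\HS^2\rangle\big)^{1/2}\le C\big(h\,g^2K^3\langle\|\nabla\phi\|_2^2\rangle\big)^{1/2}\le C(\delta h+\sqrt h).
\]
Since $W_4\ge0$ and $\delta\to0$, i) follows.

\medskip
ii) \emph{If $\psi$ is normalized and supported either in $\{v\ge v_0,\ |x|_*\le2K^{7/4}\}$ or in $\{|x|_*\ge K^{7/4}\}$, then $\langle H_K\rangle\ge K^3$.}

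\medskip
In the first region, (\ref{A}) and (\ref{ii}) give the lower bound
\[
v\,\big(K^6/\lambda_*-CK^{23/4}\big)-CK^3\ge cK^{7/2}.
\]
In the second, (\ref{B}) gives $cK^{13/4}-CK^3$.

\medskip
To combine i) and ii), let $\vartheta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $\pi/2$ on $[2,\infty)$. With $\vartheta_1=\vartheta(v/v_0)$ and $\vartheta_2=\vartheta(|x|_*/K^{7/4})$, put
\[
\chi_1=\cos\vartheta_1,\qquad\chi_2=\sin\vartheta_1\cos\vartheta_2,\qquad\chi_3=\sin\vartheta_1\sin\vartheta_2 .
\]
On $v\le2v_0$ the field $\nabla x$ is bounded, so the gradient of $v$ with respect to $x$ is at most $CK\sqrt v$. The gradient of $|x|_*$ is at most $K^{3/2}$. The localization error is therefore
\[
\sum_i|\nabla_\phi\chi_i|^2\le Cg^2\big(K^2/v_0+K^{-1/2}\big)\le CK^{-3/2}.
\]
Using the IMS formula and $(1-\chi_1)^2\le\chi_2^2+\chi_3^2$, we arrive at
\begin{equation}\label{unif}
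\langle\psi,H_K\psi\rangle\ge\tfrac12\langle\chi_1\psi,H_0\chi_1\psi\rangle+K^3\|(1-\chi_1)\psi\|^2-C\|\psi\|^2 .
\end{equation}
By closure, this holds on the whole form domain. In particular $H_K\ge-C$. Since $H_0$ has compact resolvent, it also follows that any bounded sequence $\psi_K\in\mathcal F_K$ with bounded energy has a subsequence converging in $\mathcal F$.

\section{Removal of the cutoff}

Let $K\to\infty$ with $g^2K^6\to\lambda$. We first construct approximate eigenvectors. We use the standard fact \cite{gj} that a Wick monomial, restricted to states with at most $N$ quanta, has norm at most $C_N$ times the $\ell^2$ norm of its coefficients. The operator norms in the next two paragraphs refer to such states, with $N$ fixed.

The Wick expansion of $W_3$ contains only cubic terms, since a contraction would leave a leg of zero momentum. There are $O(K^4)$ coefficients, and $O(K^2)$ of them involve a given oscillator $d$. Each is $O(g\omega_{\max}^{3/2})$, where $\omega_{\max}$ is the largest of its three frequencies. Hence
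\[
\|W_3\|=O(K^{1/2}),\qquad\|[W_3,d]\|+\|[W_3,d^\dagger]\|=O(K^{-1/2}).
\]
The three-particle vector $\Xi=-H_0^{-1}W_3\Omega$ has coefficients $O(gK^{1/2})$, so $\|\Xi\|=O(K^{-1/2})$ and $\|d\,\Xi\|=O(K^{-3/2})$. Therefore $W_3\Xi$ is bounded, while $d\,W_3\Xi=O(K^{-1})$ for every annihilation operator $d$. This shows that $W_3\Xi-\langle\Omega,W_3\Xi\rangle\Omega$ tends weakly to zero.

Apart from its constant term, $W_4$ has $O(K^6)$ coefficients of size $O(g^2K^2)$ and $O(K^2)$ of size $O(g^2K^4)$. Hence $\|W_4-\langle\Omega,W_4\Omega\rangle\|=O(K^{-1})$.

Let $\mathcal B$ be a monomial in creation operators, of energy $\varepsilon$, and put $\Phi=\mathcal B\Omega$ and $\Phi_K=\mathcal B(\Omega+\Xi)$. For large $K$, $\Phi_K$ is a Schwartz function in $\mathcal F_K$, and $\Phi_K\to\Phi$. Since $H_0\Xi=-W_3\Omega$,
\[
(H_K-\varepsilon)\Phi_K=\mathcal BW_3\Xi+[W_3,\mathcal B](\Omega+\Xi)+W_4\Phi_K .
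\]
The above estimates give
\begin{equation}\label{quasi}
(H_K-\varepsilon-e_K)\Phi_K\to0\ \text{ weakly},\qquad e_K=\langle\Omega,W_4\Omega\rangle+\langle\Omega,W_3\Xi\rangle .
\end{equation}

We now evaluate $e_K$. The covariance of each Fourier mode of $\phi^I$ is $1/(2|k|)$, and there are $72$ ordered pairs $I\ne J$. Thus
\[
\langle\Omega,W_4\Omega\rangle=\frac92g^2\sum_{k,q\in\Lambda}\Theta,\qquad\Theta=\frac{(k\times q)^2}{|k||q|}.
\]
For an ordered triple $k_1+k_2+k_3=0$ in $\Lambda$, write $\omega_i=|k_i|$, $s_1=\sum\omega_i$, $s_2=\sum\omega_i^2$ and
\[
\Upsilon=\frac{(k_1\times k_2)^2}{\omega_1\omega_2\omega_3\,s_1}.
\]
The summands contributed by such triples, symmetrized and divided by $g^2$, are as follows.
\begin{itemize}
\item The part of $\langle\Omega,W_4\Omega\rangle$ with $k+q\in\Lambda$ gives $\frac32s_1^2\Upsilon$.
\item The symmetrized vertex of $W_B$ is, up to a phase, $(k_1\times k_2)[\delta^{IJ}(\tilde k_1-\tilde k_2)^L+\text{cyclic}]$, where $\tilde k$ is $k$ rotated by a right angle. Its square, summed over indices, is $24s_2(k_1\times k_2)^2$. With the factor $1/3!$, the three covariances and the energy denominator $s_1$, it gives $-\frac12s_2\Upsilon$.
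\item For $W_Y$, let $P_i=\frac12(1+\gamma\cdot\tilde k_i/\omega_i)$. The spin sum is $\sum_I\tr(P_1\gamma^IP_2\gamma^I)=4(9-7k_1\cdot k_2/\omega_1\omega_2)$. With the factor $1/2$ for the pair, the covariance $1/(2\omega_3)$ and the denominator $s_1$, it gives $-(9\omega_1\omega_2-7k_1\cdot k_2)\Upsilon$. After symmetrization this is $-(\frac32s_1^2-\frac13s_2)\Upsilon$.
\end{itemize}
Their sum is $-\frac16s_2\Upsilon$. All summands are homogeneous of degree two, and $e_K/(g^2K^6)$ is a Riemann sum of a bounded, almost everywhere continuous function. The frequency lattice has covolume $4\pi^2$. Hence $e_K\to\kappa\lambda$, with
\begin{equation}\label{kappa}
\kappa=\int_{|k|,|q|\le1}\frac{d^2k\,d^2q}{(2\pi)^4}\Big(\frac92\,\Theta\,\mathbf 1_{|k+q|>1}-\frac16\,s_2\Upsilon\,\mathbf 1_{|k+q|\le1}\Big),
\end{equation}
where $(k_1,k_2,k_3)=(k,q,-k-q)$.

To see that $\kappa>0$, let $\mathcal I$ be the integral of $\Theta$ over $|k|,|q|\le1$ with the same measure. The triangle inequality gives $s_2\le s_1^2/2$, so by symmetry the negative term has size at most $\mathcal I/4$. The condition $|k+q|>1$ holds when $k\cdot q\ge0$ and $|k|^2+|q|^2>1$. In polar coordinates, this set is seen to carry the fraction $\frac12(1-3\pi/32)>\frac13$ of $\mathcal I$. Thus $\kappa>(\frac32-\frac14)\mathcal I>0$.

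We conclude by a collective compactness argument \cite{anselone}. Let $z$ lie below the lower bound given by (\ref{unif}), and let $u_K$ be any sequence of unit vectors in $\mathcal F$. Put $\psi_K=(H_K-z)^{-1}u_K$. These vectors have bounded norm and energy. By section 5, along a subsequence $u_K\to u$ weakly and $\psi_K\to\psi$ in norm. By (\ref{quasi}),
\[
\langle\Phi,u\rangle=\lim\langle\Phi_K,u_K\rangle=\lim\langle(H_K-z)\Phi_K,\psi_K\rangle=(\varepsilon+\kappa\lambda-z)\langle\Phi,\psi\rangle .
\]
The vectors $\Phi$ span $\mathcal F$, so $\psi=(H_0+\kappa\lambda-z)^{-1}u$. This resolvent is compact, so $(H_0+\kappa\lambda-z)^{-1}u_K$ also tends to $\psi$ in norm. The argument applies to every subsequence, and (\ref{main}) follows. The resolvents are compact and nonnegative, so by min-max their ordered eigenvalues converge. This completes the proof of the theorem.

\section{Physical properties}

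The squared masses are the eigenvalues of $2\widehat H$. For each $j$,
\begin{equation}\label{mass}
M_j^2=R^4+2R\big(E_K+\varepsilon_j+\kappa K^6/R^3+o(1)\big),\qquad K\to\infty .
\end{equation}
The error is uniform over all $R$ with $K^6/R^3\le\lambda_*$. Otherwise a subsequence with convergent $K^6/R^3$ would contradict the theorem. For large $K$, therefore, $H_K$ has a unique ground state in this whole range, and its gap tends to the length of the shortest nonzero frequency. The number of states below a fixed energy stays bounded, although the number of degrees of freedom diverges.

The oscillators of $H_0$ are the eight bosons and eight fermions of the semiclassical supermembrane \cite{duff}, and one longitudinal boson. The latter accounts for $E_K$. It decouples in the limit, where it is removed by the linearized Gauss constraint. Translations of $\Sigma$ commute with $H_K$ and $H_0$. The convergence thus holds in each sector of fixed worldvolume momentum, and level matching may be imposed.

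Since $\kappa>0$, in the range considered $H_K$ converges to $H_0$ itself if and only if $K=o(R^{1/2})$. The exponent $1/2$ cannot be improved in that statement. The term $\kappa\lambda$ is a counterterm of this regularization, which breaks supersymmetry. It does not conflict with the vanishing two-loop energy found with $\zeta$-function regularization in \cite{tw}.

Finally, consider the rectangular $T^6\times S^1$ of \cite{gpr}, with the canonical symplectic matrix of central charges. The projection of the membrane onto each of the three $T^2$ factors has degree one. A holomorphic map of degree one between connected compact Riemann surfaces is an isomorphism, so the calibrated configuration is not a smooth surface of genus three. It consists of the three orthogonal tori also described in \cite{gpr}. If the base is taken to be their disjoint union, with locally constant modes omitted, the hamiltonian is a sum of three commuting copies of the one studied here. The theorem applies to each copy, with unequal radii and arbitrary windings on the seventh circle.

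\section{Conclusion}

For the toroidal supermembrane with central charges on $M_4\times T^7$, we have extended the discreteness of the regularized spectrum to a statement uniform in the cutoff. When $K^6/R^3$ has a finite limit, the interacting hamiltonian converges in the norm resolvent sense, and every eigenvalue converges with its multiplicity. The quadratic bound on the potential, used at fixed cutoff, degenerates in this limit. It is replaced by a quadratic bound below the spike energy and by quantum confinement above it.

The limiting theory is free, up to the constant $\kappa\lambda$. The expectation of \cite{gpr} for the exact theory at fixed radius remains open, as do the inclusion of ghosts and the case of a connected base of higher genus.

\end{document}
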